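\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\hnu}{\hat{\nu}}
\newcommand{\on}{\overline{\n}[\hnu]}
\newcommand{\un}{U(\on)}
\newcommand{\vL}{v_{\Lambda}}
\newcommand{\one}{\overline{1}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[A short proof of the presentation of twisted principal subspaces]{A short proof of the presentation of principal subspaces of the basic modules for $A_{2n-1}^{(2)}$, $D_n^{(2)}$, $E_6^{(2)}$}
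\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, uniform proof of the presentation, due to Penn and Sadowski, of the principal subspaces of the basic modules for $A_{2n-1}^{(2)}$, $D_n^{(2)}$ and $E_6^{(2)}$. We apply a product of simple root currents to the cyclic vector, clear its poles, and divide by a discriminant. The coefficients of the resulting series span the module defined by the relations, and their images in the basic module are distinct monomials. The graded dimensions and the exact sequences are then read off from these monomials.
\end{abstract}

\maketitle

\section{Introduction}

The principal subspace of a standard module for an affine Lie algebra is generated from a highest weight vector by the loop algebra of a maximal nilpotent subalgebra. The notion goes back to Feigin and Stoyanovsky \cite{FS}, who found the Rogers--Ramanujan sums among the graded dimensions of these spaces. Capparelli, Lepowsky and Milas \cite{CLM} showed how a presentation of a principal subspace leads to exact sequences and recursions. Calinescu, Lepowsky and Milas proved level one presentations for the untwisted types $A,D,E$ in \cite{CalLM1} and for $A_2^{(2)}$ in \cite{CalLM2}. The other twisted types were treated in \cite{CalMPe}, \cite{PS1} and \cite{PS2}.

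Our subject is the main theorem of Penn and Sadowski \cite[Theorem 5.1]{PS2}. It says that in types $A_{2n-1}^{(2)}$, $D_n^{(2)}$ and $E_6^{(2)}$ the annihilator of the highest weight vector is the left ideal $I_\Lambda$ generated by the nonnegative modes and by the coefficients of the squares of the truncated simple root currents. Their proof takes a minimal counterexample. It depends on the behavior of $I_\Lambda$ under two families of shifting maps, which is checked case by case on the generators of the ideal, using explicit models of the three root systems. A second route is through quasi-particle bases in the style of Georgiev \cite{G}. Butorac and Sadowski \cite{BS} constructed them for these algebras at every positive integral level, and Butorac and Ko\v{z}i\'{c} \cite{BK} showed, in the untwisted setting, how such a construction yields a presentation. That route needs an order on monomials, a straightening procedure, and a separate induction for linear independence.

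The work closest to ours is the functional model of \cite{FS}, in which the graded dual of a principal subspace is a space of symmetric functions with prescribed poles and zeros. B.~Feigin and E.~Feigin \cite[Lemmas 1.1 and 2.1]{FF} used it to prove a presentation for untwisted lattices of rank one. They divide matrix coefficients by a power of the discriminant, show with Heisenberg operators and power sums that every symmetric quotient occurs, and compare characters. Dotsenko and Mozgovoy \cite[Proposition 5.3]{DM} use vertex operators and power sums to describe the dual for untwisted lattices of any rank. Twisted function spaces of this kind appear in the work of Lin \cite{Lin} on fusion products.

We take from these works the idea of clearing poles and dividing by a discriminant. Our contribution is to carry out the division on a vector-valued series in the twisted quotient by $I_\Lambda$, and to expand the image of that series in the coefficients of the vertex operator. The quotient map then visibly sends a spanning family to a linearly independent one. The proof uses no shifting maps, straightening, dual spaces or comparison of characters, and it computes with simple roots only. Its inputs are the Poincar\'e--Birkhoff--Witt theorem and the vertex operator construction \cite{L} that defines the basic module. No earlier result about principal subspaces is used.

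The paper is organized as follows. Section 2 recalls the basic module $V_L^T$. Section 3 defines its principal subspace $W_L^T$ and the ideal $I_\Lambda$. In Section 4 we introduce a series $X_\br$ for each charge $\br$. We apply it to the highest weight vector $\vL$ and to the generator $\one$ of the quotient by $I_\Lambda$, and obtain
\[
X_\br\,\vL=D_\br\sum_\mu \mm_\mu\, w_\mu,
\qquad
X_\br\,\one=D_\br\sum_\mu \mm_\mu\, b_\mu .
\]
Here $D_\br$ is an explicit polynomial, the $\mm_\mu$ are monomial symmetric polynomials, the $w_\mu$ are linearly independent, and the $b_\mu$ span. In Section 5 we compare the two formulas to prove the presentation. We then recover the graded dimensions, exact sequences and recursions of \cite{PS2}.

\section{The Setting}

Let $\g$ be a complex simple Lie algebra of type $A_{2n-1}$ $(n\ge2)$, $D_n$ $(n\ge 4)$ or $E_6$. Let $\h$ be its Cartan subalgebra, $L\subset\h$ its root lattice, and $x_\alpha$ its root vectors, with the invariant form normalized by $\ip{\alpha}{\alpha}=2$ for roots. Let $\nu$ be the involution of $\h$ coming from the Dynkin diagram. Let $\hnu$ be its extension to an involution of $\g$ with $\hnu x_\alpha=x_{\nu\alpha}$ for every simple root $\alpha$.

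Number the simple roots so that $\alpha_1,\dots,\alpha_k$ represent the $\nu$-orbits. The indices $i,j$ always lie in $\{1,\dots,k\}$. Set
\[
a_i=\begin{cases}2&\text{if }\nu\alpha_i=\alpha_i,\\ 1&\text{if }\nu\alpha_i\ne\alpha_i.\end{cases}
\]
The only special feature of these diagrams that we need is that no edge joins two nodes of the same orbit:
\begin{equation}\label{orth}
\ip{\nu\alpha_i}{\alpha_i}=0\quad\text{if } a_i=1.
\end{equation}

For $\xi\in\g$, $p\in\ZZ$ and $m\in\frac12\ZZ$, write
\[
\xi_{(p)}=\tfrac12\bigl(\xi+(-1)^p\hnu\xi\bigr),\qquad \xi(m)=\xi_{(2m)}\otimes t^m .
\]
The twisted affine Lie algebra $\hat\g[\hnu]$ is spanned by the $\xi(m)$ and a central element $\mathbf{c}$, with
\begin{equation}\label{bracket}
[\xi(m),\xi'(m')]=[\xi_{(2m)},\xi'_{(2m')}]\otimes t^{m+m'}
+m\,\delta_{m+m',0}\ip{\xi_{(2m)}}{\xi'_{(2m')}}\,\mathbf{c}.
\end{equation}
We collect the modes into the currents
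\[
X(\xi,z)=\sum_{p\in\ZZ}\xi(-p/2)\,z^p,\qquad X_i(z)=X(x_{\alpha_i},z).
\]
Only powers of $z^{a_i}$ occur in $X_i(z)$.

We recall the construction of the basic module from \cite{L} (see also \cite[Sections 2 and 3]{CalLM2}). Its underlying space is $V_L^T=S\otimes U_T$. The factor $S$ is the Fock space of the twisted Heisenberg algebra, with $\mathbf{c}=1$. It is the polynomial algebra
\begin{equation}\label{fock}
S=\CC\bigl[\,\alpha_i(-a_ip/2)\ :\ 1\le i\le k,\ p\ge1\,\bigr],
\end{equation}
on which $\lambda(m)$, for $\lambda\in\h$, acts by multiplication if $m<0$ and by a derivation if $m>0$. The factor $U_T$ has a distinguished vector $1\neq0$ and invertible operators $e_\alpha$ $(\alpha\in L)$ that commute up to sign. The fixed space $\h_{(0)}$ of $\nu$ acts diagonalizably on $U_T$, with
\[
\lambda\cdot 1=0,\qquad [\lambda,e_\alpha]=\ip{\lambda}{\alpha}e_\alpha\qquad(\lambda\in\h_{(0)}).
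\]
Put $\vL=1\otimes1$. For $\lambda$ in the weight lattice of $\g$, define
\begin{align*}
\Gamma^-_i(z)&=\exp\Bigl(\sum_{p\ge1}\frac2p\,\alpha_i(-p/2)\,z^{p}\Bigr)\,e_{\alpha_i},\\
\Gamma^+(\lambda,z)&=\exp\Bigl(-\sum_{p\ge1}\frac2p\,\lambda(p/2)\,z^{-p}\Bigr)\,z^{\lambda+\nu\lambda}.
\end{align*}

\begin{thm}[{\cite[Theorem 9.1]{L}}]\label{construction}
These actions extend to an action of $\hat\g[\hnu]$ that makes $V_L^T$ the basic module, with highest weight vector $\vL$. On this module,
\begin{equation}\label{vertex}
X_i(z)=c_i\,z^{a_i}\,\Gamma_i^-(z)\,\Gamma^+(\alpha_i,z)
\end{equation}
for some nonzero constants $c_i$.
\end{thm}

In the notation of \cite{PS2}, our $x_\alpha(m)$ is $x^{\hnu}_\alpha(m)$, and \eqref{vertex} is the defining formula for $xY^{\hnu}(\iota(e_{\alpha_i}),x)$ with $x^{1/2}=z$.

By \eqref{bracket}, we have $[\lambda(p/2),\alpha_j(-p/2)]=\frac p4\bigl(\ip{\lambda}{\alpha_j}+(-1)^p\ip{\nu\lambda}{\alpha_j}\bigr)$ on $V_L^T$. So the exponents in $\Gamma^+(\lambda,z_1)$ and $\Gamma_j^-(z_2)$ have the scalar commutator
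\[
\ip{\lambda}{\alpha_j}\log(1-z_2/z_1)+\ip{\nu\lambda}{\alpha_j}\log(1+z_2/z_1).
\]
Moving $z_1^{\lambda+\nu\lambda}$ past $e_{\alpha_j}$ produces $z_1^{\ip{\lambda+\nu\lambda}{\alpha_j}}$. This gives the usual exchange rule
\begin{equation}\label{exchange}
\Gamma^+(\lambda,z_1)\Gamma_j^-(z_2)
=(z_1-z_2)^{\ip{\lambda}{\alpha_j}}(z_1+z_2)^{\ip{\nu\lambda}{\alpha_j}}\,
\Gamma_j^-(z_2)\Gamma^+(\lambda,z_1),
\end{equation}
with the binomials expanded in nonnegative powers of $z_2$. Note also that $\Gamma^+(\lambda,z)\vL=\vL$.

\section{Principal subspaces}

Let $\n\subset\g$ be the span of the positive root vectors. Let $\on$ be the span of all $\xi(m)$ with $\xi\in\n$, and let $\on_+$ and $\on_-$ be the spans of those with $m\ge0$ and $m<0$. These are Lie algebras, since the form vanishes on $\n$. The highest weight property gives $\on_+\vL=0$.

\begin{defn}
The principal subspace $W_L^T\subset V_L^T$ is the image of the map
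\[
f_\Lambda:\un\to V_L^T,\qquad a\mapsto a\cdot\vL .
\]
The left ideal $I_\Lambda\subset\un$ is generated by $\on_+$ and the elements
\[
R^0(\alpha_i,\alpha_i|m)=\sum_{\substack{m_1,m_2\in\frac12\ZZ_{<0}\\ m_1+m_2=-m}}x_{\alpha_i}(m_1)\,x_{\alpha_i}(m_2)
\qquad\bigl(1\le i\le k,\ m\in\tfrac12\ZZ_{>0}\bigr).
\]
We set $M=\un/I_\Lambda$ and write $\one\in M$ for the class of $1$.
\end{defn}

This is the ideal of \cite{PS2}, since the sum above is zero when $a_i=2$ and $m\notin\ZZ$.

Give $\xi(m)$ the weight $-m$. Then $I_\Lambda$ is homogeneous, and $M=U(\on_-)\one$ by the Poincar\'e--Birkhoff--Witt theorem. Thus $M$ has no negative weights, and so
\begin{equation}\label{laurent}
X_i(z)\,b\in M((z))\qquad\text{for all } b\in M.
\end{equation}

For $i\ne j$, the numbers $\ip{\alpha_i}{\alpha_j}$ and $\ip{\nu\alpha_i}{\alpha_j}$ lie in $\{0,-1\}$. Hence
\[
P_{ij}(z_1,z_2)=(z_1-z_2)^{-\ip{\alpha_i}{\alpha_j}}(z_1+z_2)^{-\ip{\nu\alpha_i}{\alpha_j}}
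\]
is a polynomial. The two exponents agree if $\nu$ fixes $\alpha_i$ or $\alpha_j$, so $P_{ij}$ is a polynomial in $z_1^{a_i}$ and $z_2^{a_j}$. We need two standard facts about the loop algebra.

\begin{lem}\label{loop}
\textup{(1)} The Lie algebra $\on$ is generated by the coefficients of $X_1(z),\dots,X_k(z)$.

\textup{(2)} We have $[X_i(z_1),X_i(z_2)]=0$, and $P_{ij}(z_1,z_2)[X_i(z_1),X_j(z_2)]=0$ for $i\neq j$.
\end{lem}

\begin{proof}
(1) The algebra $\n$ is generated by the $x_{\alpha_i}$ and $\hnu x_{\alpha_i}$, hence by the $\hnu$-eigenvectors $(x_{\alpha_i})_{(p)}$. Its $(-1)^{2m}$-eigenspace is therefore spanned by iterated brackets of elements $(x_{\alpha_{i_1}})_{(p_1)},\dots,(x_{\alpha_{i_\ell}})_{(p_\ell)}$ with $\sum p_s\equiv 2m \pmod 2$. Changing $p_1$ by an even integer, we may assume $\sum p_s=2m$. Such a bracket, tensored with $t^m$, is the same bracket of the elements $x_{\alpha_{i_s}}(p_s/2)$.

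(2) Let $\delta(z)=\sum_{p\in\ZZ}z^p$. For $\xi,\xi'\in\n$ we have $[\xi_{(p)},\xi'_{(p')}]=[\xi_{(p)},\xi']_{(p+p')}$, so
\[
2\,[X(\xi,z_1),X(\xi',z_2)]=\delta(z_1/z_2)\,X([\xi,\xi'],z_2)+\delta(-z_1/z_2)\,X([\hnu\xi,\xi'],z_2).
\]
Take $\xi=x_{\alpha_i}$ and $\xi'=x_{\alpha_j}$. The first term is killed by $z_1-z_2$, and is zero unless $\ip{\alpha_i}{\alpha_j}=-1$. The second is killed by $z_1+z_2$, and is zero unless $\ip{\nu\alpha_i}{\alpha_j}=-1$. For $i=j$ both are zero, by \eqref{orth}.
\end{proof}

Suppose that $v$ is a vector in an $\on$-module and $\on_+v=0$. Since the modes of $X_i$ commute, only negative modes contribute to $X_i(z_1)X_i(z_2)v$. This is therefore a power series, and
\begin{equation}\label{square}
X_i(z_1)X_i(z_2)\,v\,\big|_{z_1=z_2=z}=\sum_{m\in\frac12\ZZ_{>0}}z^{2m}\,R^0(\alpha_i,\alpha_i|m)\,v .
\end{equation}

\section{Products of Currents}

Given $\br=(r_1,\dots,r_k)\in\ZZ_{\ge0}^k$, take variables $z_{is}$ for $1\le i\le k$ and $1\le s\le r_i$, and put $y_{is}=z_{is}^{a_i}$. Call a series in the $y_{is}$ \emph{symmetric} if, for each $i$, it is invariant under permutations of $y_{i1},\dots,y_{ir_i}$. Define the nonzero symmetric polynomials
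\[
P_\br=\prod_{i<j}\prod_{s,s'}P_{ij}(z_{is},z_{js'}),
\qquad
D_\br=\prod_i\Bigl(\prod_s y_{is}\prod_{s<s'}(y_{is}-y_{is'})^2\Bigr),
\]
and the following series in the $y_{is}^{\pm1}$, with coefficients in $\un$:
\begin{equation}\label{product}
X_\br=P_\br\prod_{i,s}X_i(z_{is}).
\end{equation}
By Lemma \ref{loop}(2), any two adjacent currents in \eqref{product} may be exchanged. Thus \emph{$X_\br$ does not depend on the order of the currents}. In particular, it is symmetric.

Let $\mathcal{P}_\br$ be the set of integer arrays $\mu=(\mu_{is})$ whose $i$th row has the form $\mu_{i1}\ge\dots\ge\mu_{ir_i}\ge0$. Zero entries are retained, so $\mu$ determines $\br$. Let $\mathcal{P}$ be the union of all the $\mathcal{P}_\br$. For $\mu\in\mathcal P_\br$, let $\mm_\mu$ be the sum of the distinct monomials obtained from $\prod y_{is}^{\mu_{is}}$ by permuting the entries within each row. Every symmetric power series with coefficients in a vector space has a unique expansion in the $\mm_\mu$.

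We first apply $X_\br$ to $\vL$. Define $h_{i,p}\in S$ by
\[
\Gamma_i^-(z)=\sum_{p\ge0}h_{i,p}\,z^{a_ip}\,e_{\alpha_i},
\]
and for $\mu\in\mathcal{P}_\br$ set
\begin{equation}\label{basis}
w_\mu=\Bigl(\prod_{i,s}h_{i,\mu_{is}}\Bigr)\otimes u_\br,
\qquad
u_\br=(c_1e_{\alpha_1})^{r_1}\cdots(c_ke_{\alpha_k})^{r_k}\cdot1\in U_T.
\end{equation}

\begin{prop}\label{independent}
The vectors $w_\mu$ $(\mu\in\mathcal P)$ are linearly independent, and for every $\br$,
\begin{equation}\label{inV}
X_\br\,\vL=D_\br\sum_{\mu\in\mathcal{P}_\br}\mm_\mu\,w_\mu .
\end{equation}
\end{prop}

\begin{proof}
Order the currents in \eqref{product} lexicographically by $(i,s)$ and substitute \eqref{vertex}. Use \eqref{exchange} to move each $\Gamma^+$ to the right, where it fixes $\vL$. A pair of currents with $i<j$ contributes $P_{ij}(z_{is},z_{js'})^{-1}$, and these factors cancel $P_\br$. A pair with $i=j$ contributes $(y_{is}-y_{is'})^2$; for $a_i=1$ this uses \eqref{orth}. Together with the factors $z_{is}^{a_i}$ from \eqref{vertex}, these make up $D_\br$. What remains is
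\begin{equation}\label{cauchy}
\prod_{i,s}c_i\Gamma_i^-(z_{is})\,\vL=\sum_{\mu\in\mathcal{P}_\br}\mm_\mu\,w_\mu ,
\end{equation}
which proves \eqref{inV}.

We have $h_{i,0}=1$. For $p\ge1$, the element $h_{i,p}$ is a nonzero multiple of $\alpha_i(-a_ip/2)$ plus a polynomial in the $\alpha_i(-a_ip'/2)$ with $1\le p'<p$. By \eqref{fock}, the $h_{i,p}$ with $p\ge1$ are therefore algebraically independent. For fixed $\br$, the products in \eqref{basis} are distinct monomials in them. Finally, the vectors $u_\br$ are nonzero and have distinct $\h_{(0)}$-weights $\sum_i r_i(\alpha_i)_{(0)}$.
\end{proof}

\begin{rem}
The $h_{i,p}$ play the role of the complete symmetric functions, and \eqref{cauchy} is the classical Cauchy expansion \cite[Section I.4]{M}. It is obtained just by multiplying out the product.
\end{rem}

Next we apply $X_\br$ to $\one$, using only the defining relations of $M$.

\begin{prop}\label{spanning}
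There are vectors $b_\mu$ $(\mu\in\mathcal P)$ that span $M$ and satisfy, for every $\br$,
\begin{equation}\label{inM}
X_\br\,\one=D_\br\sum_{\mu\in\mathcal{P}_\br}\mm_\mu\,b_\mu .
\end{equation}
\end{prop}

\begin{proof}
Placing $X_i(z_{is})$ at the right end of \eqref{product} shows that $X_\br\one$ contains only positive powers of $y_{is}$. This holds for every variable, so $X_\br\one$ is a symmetric power series divisible by each $y_{is}$. Now place $X_i(z_{is})X_i(z_{is'})$ at the right end, where $s\neq s'$. By \eqref{square} with $v=\one$, the series vanishes when $y_{is}=y_{is'}$.

A polynomial that is symmetric in two variables $y,y'$ and vanishes at $y=y'$ is divisible by $(y-y')^2$, because its quotient by $y-y'$ is antisymmetric. Apply this to the coordinates, in a basis of $M$, of each homogeneous component of $X_\br\one$. By unique factorization, all of them are divisible by the homogeneous polynomial $D_\br$. So $X_\br\one$ is $D_\br$ times a symmetric power series. Expanding this series in the $\mm_\mu$ defines the $b_\mu$ and gives \eqref{inM}.

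Let $B$ be the span of all the $b_\mu$. By Lemma \ref{loop}(1), $M$ is spanned by the coefficients of the series
\[
F=X_{i_1}(z_1)\cdots X_{i_\ell}(z_\ell)\,\one\qquad(\ell\ge0,\ 1\le i_1,\dots,i_\ell\le k).
\]
Fix such an $F$, and let $r_i$ count the occurrences of $i$ among $i_1,\dots,i_\ell$. After renaming the variables we have $P_\br F=X_\br\one$, whose coefficients lie in $B$. By \eqref{laurent}, the reduction of $F$ modulo $B$ belongs to $(M/B)((z_1))\cdots((z_\ell))$. This is a vector space over the field $\CC((z_1))\cdots((z_\ell))$, and the nonzero scalar $P_\br$ kills the reduction of $F$. Hence $F\equiv0$ modulo $B$, and $B=M$.
\end{proof}

\section{The Main Results}

\begin{thm}[{cf.\ \cite[Theorem 5.1]{PS2}}]\label{presentation}
We have
\[
\Ker f_\Lambda=I_\Lambda .
\]
Moreover, the vectors $w_\mu$ $(\mu\in\mathcal P)$ form a basis of $W_L^T$.
\end{thm}

\begin{proof}
Take $r_i=2$ and all other $r_j=0$ in \eqref{inV}. This shows that $X_i(z_1)X_i(z_2)\vL$ vanishes at $z_1=z_2$. By \eqref{square}, every $R^0(\alpha_i,\alpha_i|m)$ kills $\vL$, as does $\on_+$. So $I_\Lambda\subset\Ker f_\Lambda$, and $f_\Lambda$ induces a surjection of $\on$-modules $\overline f:M\to W_L^T$ with $\overline f(\one)=\vL$.

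Apply $\overline f$ to \eqref{inM}, compare with \eqref{inV}, and cancel $D_\br$. This gives $\overline f(b_\mu)=w_\mu$ for all $\mu$. The $b_\mu$ span $M$ and the $w_\mu$ are linearly independent. Hence $\overline f$ is injective, and the $w_\mu$ form a basis of its image.
\end{proof}

\begin{rem}
The theorem is also stated in \cite{PS2} for the map $\pi_\Lambda:a\cdot\vL^N\mapsto a\cdot\vL$, where $a\in\un$ and $\vL^N$ is the highest weight vector of the generalized Verma module. The equality $\Ker\pi_\Lambda=I_\Lambda\cdot\vL^N$ follows at once, since $a\cdot\vL^N\in\Ker\pi_\Lambda$ exactly when $a\in\Ker f_\Lambda$.
\end{rem}

The presentation is now proved, and we turn to its consequences. Say that a vector has \emph{charge} $\br$ if its $\h_{(0)}$-weight is $\sum_ir_i(\alpha_i)_{(0)}$, and give $\vL$ weight $0$. Let $(W_L^T)_{(\br,d)}$ be the subspace of charge $\br$ and weight $d/2$, and set
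\[
\chi'(\mathbf x;q)=\sum_{\br,d}\dim (W_L^T)_{(\br,d)}\;x_1^{r_1}\cdots x_k^{r_k}\,q^d .
\]
Let $A$ be the symmetric $k\times k$ matrix with entries
\[
A_{ij}=\ip{\alpha_i+\nu\alpha_i}{\alpha_j}=2\ip{(\alpha_i)_{(0)}}{(\alpha_j)_{(0)}},
\]
so that $A_{ii}=2a_i$. Write $(q;q)_r=(1-q)\cdots(1-q^r)$.

\begin{cor}\label{character}
We have
\[
\chi'(\mathbf x;q)=\sum_{\br\in\ZZ_{\ge0}^k}
\frac{q^{\br^tA\br/2}}{(q^{a_1};q^{a_1})_{r_1}\cdots(q^{a_k};q^{a_k})_{r_k}}\;x_1^{r_1}\cdots x_k^{r_k}.
\]
\end{cor}

\begin{proof}
Take all degrees in the variables $z_{is}$. In $X_\br\vL$, the coefficient of a monomial of degree $d+\deg P_\br$ lies in $(W_L^T)_{(\br,d)}$. The polynomials $D_\br\mm_\mu$ in \eqref{inV} are homogeneous and linearly independent, and
\[
\deg D_\br-\deg P_\br=\sum_ia_ir_i^2+\sum_{i<j}A_{ij}r_ir_j=\tfrac12\br^tA\br .
\]
Hence $w_\mu\in(W_L^T)_{(\br,d)}$ with
\begin{equation}\label{weight}
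d=\tfrac12\br^tA\br+\sum_{i,s}a_i\mu_{is}.
\end{equation}
Now sum over $\mu$. Its $i$th row is a partition with at most $r_i$ parts, and such partitions have generating function $1/(q;q)_{r_i}$.
\end{proof}

Let $\lambda_i$ be the fundamental weight of $\g$ dual to $\alpha_i$, and let $\Delta_i$ be the constant term of $\Gamma^+(\lambda_i,z)$. The operator $\Delta_c^T(\lambda_i,-x)$ of \cite{PS2} differs from $\Delta_i$ only by a sign on each charge component, so it has the same kernel and image.

\begin{thm}[{cf.\ \cite[Theorem 5.2]{PS2}}]\label{exact}
For each $i$, the operators $e_{\alpha_i}$ and $\Delta_i$ preserve $W_L^T$, and the sequence
\[
0\longrightarrow W_L^T\xrightarrow{\ e_{\alpha_i}\ }W_L^T\xrightarrow{\ \Delta_i\ }W_L^T\longrightarrow0
\]
is exact.
\end{thm}

\begin{proof}
By \eqref{basis}, $e_{\alpha_i}w_\mu$ is a nonzero multiple of $w_{\mu^+}$, where $\mu^+$ is $\mu$ with a zero appended to row $i$. So $e_{\alpha_i}$ is injective, and its image is spanned by the $w_\mu$ with a zero in row $i$.

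By \eqref{exchange}, the operator $\Gamma^+(\lambda_i,z)$ multiplies the series \eqref{cauchy} by $\prod_s(z^{a_i}-y_{is})$. Taking the constant term in $z$ gives
\[
\sum_{\mu\in\mathcal P_\br}\mm_\mu\,\Delta_iw_\mu=(-1)^{r_i}\,y_{i1}\cdots y_{ir_i}\sum_{\mu\in\mathcal P_\br}\mm_\mu\,w_\mu .
\]
Thus $\Delta_iw_\mu=0$ if row $i$ contains a zero. Otherwise $\Delta_iw_\mu=\pm w_{\mu^-}$, where $\mu^-$ is $\mu$ with every entry of row $i$ lowered by $1$. The map $\mu\mapsto\mu^-$ is a bijection from the arrays with no zero in row $i$ onto $\mathcal P$, and exactness follows.
\end{proof}

\begin{cor}
For each $i$ we have
\[
\chi'(\mathbf x;q)=\chi'(x_1,\dots,q^{a_i}x_i,\dots,x_k;q)
+x_iq^{a_i}\,\chi'(q^{A_{i1}}x_1,\dots,q^{A_{ik}}x_k;q).
\]
\end{cor}

\begin{proof}
Use \eqref{weight} on $(W_L^T)_{(\br,d)}$. The map $\Delta_i$ preserves $\br$ and lowers $d$ by $a_ir_i$. The map $e_{\alpha_i}$ raises $r_i$ by $1$ and raises $d$ by $a_i+\sum_jA_{ij}r_j$. Now take graded dimensions in Theorem \ref{exact}.
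\end{proof}

\begin{thebibliography}{CalMPe}

\bibitem[BK]{BK} M. Butorac and S. Ko\v{z}i\'{c}, Principal subspaces for the affine Lie algebras in types $D$, $E$ and $F$, arXiv:1902.10794.

\bibitem[BS]{BS} M. Butorac and C. Sadowski, Combinatorial bases of principal subspaces of modules for twisted affine Lie algebras of type $A_{2l-1}^{(2)}$, $D_l^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$, {\em New York J. Math.} {\bf 25} (2019), 71--106.

\bibitem[CalLM1]{CalLM1} C. Calinescu, J. Lepowsky and A. Milas, Vertex-algebraic structure of the principal subspaces of level one modules for the untwisted affine Lie algebras of types $A,D,E$, {\em J. Algebra} {\bf 323} (2010), 167--192.

\bibitem[CalLM2]{CalLM2} C. Calinescu, J. Lepowsky and A. Milas, Vertex-algebraic structure of principal subspaces of standard $A_2^{(2)}$-modules, I, {\em Internat. J. Math.} {\bf 25} (2014); arXiv:1402.3026.

\bibitem[CalMPe]{CalMPe} C. Calinescu, A. Milas and M. Penn, Vertex algebraic structure of principal subspaces of basic $A_{2n}^{(2)}$-modules, {\em J. Pure Appl. Algebra} {\bf 220} (2016), 1752--1784.

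\bibitem[CLM]{CLM} S. Capparelli, J. Lepowsky and A. Milas, The Rogers--Ramanujan recursion and intertwining operators, {\em Commun. Contemp. Math.} {\bf 5} (2003), 947--966.

\bibitem[DM]{DM} V. Dotsenko and S. Mozgovoy, DT invariants from vertex algebras, arXiv:2108.10338.

\bibitem[FF]{FF} B. Feigin and E. Feigin, Principle subspace for bosonic vertex operator $\phi_{\sqrt{2m}}(z)$ and Jack polynomials, arXiv:math/0407372.

\bibitem[FS]{FS} B. Feigin and A. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.

\bibitem[G]{G} G. Georgiev, Combinatorial constructions of modules for infinite-dimensional Lie algebras, I. Principal subspace, {\em J. Pure Appl. Algebra} {\bf 112} (1996), 247--286.

\bibitem[L]{L} J. Lepowsky, Calculus of twisted vertex operators, {\em Proc. Nat. Acad. Sci. USA} {\bf 82} (1985), 8295--8299.

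\bibitem[Lin]{Lin} M. S. Lin, Twisted fusion products and quantum twisted $Q$-systems, arXiv:2410.08657.

\bibitem[M]{M} I. G. Macdonald, {\em Symmetric Functions and Hall Polynomials}, 2nd edition, Oxford University Press, 1995.

\bibitem[PS1]{PS1} M. Penn and C. Sadowski, Vertex-algebraic structure of principal subspaces of basic $D_4^{(3)}$-modules, {\em Ramanujan J.} {\bf 43} (2017), 571--617.

\bibitem[PS2]{PS2} M. Penn and C. Sadowski, Vertex-algebraic structure of principal subspaces of the basic modules for twisted affine Kac--Moody Lie algebras of type $A_{2n-1}^{(2)}$, $D_n^{(2)}$, $E_6^{(2)}$, arXiv:1603.02737.

\end{thebibliography}

\end{document}
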